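\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[3]

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}{Definition}[section]
\newtheorem*{Remark}{Remark}
\renewcommand{\qedsymbol}{\textbf{qed}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\AL}{\mathrm{AL}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\fall}[2]{#1^{\underline{#2}}}

\begin{document}
\title{Absence of a Volume Gap in Loop Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that neither of the two standard volume operators of loop quantum gravity has a smallest positive eigenvalue. The Ashtekar-Lewandowski operator has exponentially small positive eigenvalues at every five-valent vertex dual to a generic convex polyhedron, and no lower valence admits this. The positive eigenvalues of the Rovelli-Smolin operator accumulate at zero for every fixed valence from nine on. Hence the spectrum of the volume of any open region is the whole half-line. The same is true for the total volume on the space of diffeomorphism invariant states.
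\end{abstract}

\section{Introduction}
The best known claim of loop quantum gravity is that the geometry of space is quantized. To be a claim about general relativity, it has to hold for diffeomorphism invariant states. Such states have been constructed by group averaging, first for analytic graphs \cite{ALMMT} and then for smooth graphs and webs \cite{BS,LT}. Fleischhack's proof \cite{F} of a conjecture by Lewandowski and Thiemann provided a property that is needed to lift diffeomorphism invariant operators to these states in the smooth category. The basic geometric example of such an operator is the total volume, and it is natural to ask what its spectrum is.

The volume operator exists in two standard versions. One is due to Rovelli and Smolin \cite{RS,DR}, the other to Ashtekar and Lewandowski \cite{AL}. Both act by finite matrices at the vertices of a spin network. They therefore have a basis of eigenvectors, and this is commonly expressed by saying that volume is discrete. Since the spins are unbounded, however, the eigenvalues might still accumulate. In particular, it is not clear whether there is a smallest positive eigenvalue, a so-called volume gap. The question also matters for the dynamics, because the Hamiltonian constraint is built from the volume operator.

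The following is known. Vertices of valence at most three have no volume \cite{Loll}. Brunnemann and Thiemann \cite{BT} found evidence for a gap at valence four and asked what happens at higher valence. Brunnemann and Rideout \cite{BR1,BR2} proved a gap at valence four under mild assumptions on the spins. They also diagonalized the Ashtekar-Lewandowski operator numerically for valences five to seven. For some embeddings of the vertex they observed eigenvalues accumulating near zero, for others a gap. Haggard \cite{H}, on the other hand, argued that a quantization of the volume of convex polyhedra should be gapped in general. To our knowledge, the existence of a gap has been neither proven nor disproven for either standard operator.

In this article we prove that both operators are gapless. More precisely:
\begin{itemize}
\item The Ashtekar-Lewandowski operator has positive eigenvalues that are exponentially small in the spins at every five-valent vertex whose tangent vectors are the face normals of a generic convex polyhedron. This proves the accumulation seen in \cite{BR1,BR2}. At a suitable six-valent vertex, the eigenvalues are even dense in $[0,\infty)$.
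\item The positive eigenvalues of the Rovelli-Smolin operator accumulate at zero for every fixed valence $n\geq9$. This is less expected, since that operator is built from a sum of nonnegative terms, each of which has a gap.
\item For both operators, the volume of every nonempty open region has spectrum $[0,\infty)$. So has the total volume on diffeomorphism invariant states.
\end{itemize}
The two main proofs rest on one idea. We realize the spins on polynomials, where states of zero volume can be written down explicitly. Then we choose the spins such that the explicit state exceeds the admissible degree in one single monomial. Cutting this state off produces only a small error. A parity argument shows, however, that no exact zero mode is left. The mechanism resembles that of the edge states in a finite dimerized chain \cite{SSH}.

The paper proceeds as follows. Section \ref{sect:prelim} recalls the two operators, and Section \ref{sect:poly} sets up the polynomial model. The small eigenvalues are constructed in Sections \ref{sect:AL} and \ref{sect:RS}. The main theorem is derived from them in Section \ref{sect:main}. The last section treats the six-valent example. The appendices contain a coupling formula and a proof of the gap at valence four for arbitrary spins.

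\section{Preliminaries}
\label{sect:prelim}
Let $M$ be an oriented three-manifold, and let the structure group be $SU(2)$. We work in the closed span of the gauge invariant spin network states over finite embedded graphs. For analytic paths, this is the full gauge invariant Hilbert space. For smooth paths it is a subspace, and the eigenvalues found below remain eigenvalues of any extension of the operators to webs.

Consider a vertex with $n$ outgoing edges, having tangent vectors $\tau_1,\ldots,\tau_n$ and spins $j_1,\ldots,j_n$. Let $X_j$ be the irreducible representation of spin $j$. The space of intertwiners $\K$ is the invariant subspace of $X_{j_1}\otimes\cdots\otimes X_{j_n}$. We write $J_a=(J_a^x,J_a^y,J_a^z)$ for the angular momentum of the $a$-th factor. For distinct $a,b,c$ we set
\[
 q_{abc}:=J_a\cdot(J_b\times J_c)
 \qquad\text{and}\qquad
 \epsilon_{abc}:=\sgn\det(\tau_a,\tau_b,\tau_c).
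\]
Both are antisymmetric in their indices. The operator $q_{abc}$ is self-adjoint and $SU(2)$-invariant.

\begin{Definition}
\begin{itemize}
\item The \textbf{vertex operators} on $\K$ are
\[
 W^\AL:=\Bigl|\sum_{a<b<c}\epsilon_{abc}\,q_{abc}\Bigr|
 \qquad\text{and}\qquad
 W^\RS:=\sum_{a<b<c}|q_{abc}|.
\]
\item The \textbf{volume operator} of an open set $R\subseteq M$ acts on spin network states by
\[
 V_R:=\sum_{\text{vertices $v\in R$}}\sqrt{W_v}.
\]
The choice $W=W^\AL$ gives the Ashtekar-Lewandowski operator, and $W=W^\RS$ gives the Rovelli-Smolin operator \cite{AL,DR}.
\end{itemize}
\end{Definition}
We have dropped a positive constant in front of $V_R$, which plays no role here.

The commutation relations give $(J_a\times J_b)\cdot(J_a+J_b)=0$ for $a\neq b$. Since $\sum_cJ_c$ vanishes on $\K$, we obtain the closure relation
\begin{equation}
\label{eq:closure}
 \sum_{c\neq a,b}q_{abc}=0\qquad\text{on $\K$.}
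\end{equation}
Next we quote the matrix of $q_{123}$ at valence four \cite{LL,DR,BT}.

\begin{Proposition}
\label{prop:jacobi}
Let $n=4$, and let $|k\rangle$ be the orthonormal basis of $\K$ labelled by the spin $k$ of $J_1+J_2$. Then $\langle k'|q_{123}|k\rangle=0$ unless $|k-k'|=1$. If both $k-1$ and $k$ occur, then $a_k:=|\langle k-1|q_{123}|k\rangle|$ is positive and given by
\[
 a_k^2=\frac{\bigl(k^2-(j_1-j_2)^2\bigr)\bigl(k^2-(j_3-j_4)^2\bigr)
 \bigl((j_1+j_2+1)^2-k^2\bigr)\bigl((j_3+j_4+1)^2-k^2\bigr)}{16\,(4k^2-1)}.
\]
\end{Proposition}
Solving the equation $q_{123}\psi=0$ row by row from either end, we get

\begin{Lemma}
\label{lem:ends}
Let $n=4$. The first and the last component of a nonzero vector in the kernel of $q_{123}$ are nonzero. If $\dim\K$ is even, the kernel is trivial.
\end{Lemma}

\section{Polynomial Model}
\label{sect:poly}
We use the usual realization of the spins on polynomials \cite{Bargmann}. Set $m:=n-1$. On $\C[z_1,\ldots,z_m]$ the operators
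\[
 E_a:=\partial_a,\qquad F_a:=2j_az_a-z_a^2\partial_a,\qquad H_a:=j_a-z_a\partial_a
\]
satisfy the commutation relations of $J_a^x+\ii J_a^y$, $J_a^x-\ii J_a^y$ and $J_a^z$.

\begin{Definition}
\begin{itemize}
\item A polynomial is \textbf{admissible} iff its degree in $z_a$ is at most $2j_a$ for all $a$.
\item $X$ is the space of admissible polynomials, with the scalar product for which the monomials are orthogonal and
\[
 \norm{z_1^{k_1}\cdots z_m^{k_m}}^2=\prod_a\binom{2j_a}{k_a}^{-1}.
\]
\item The \textbf{depth} of the vertex is $\delta:=j_1+\ldots+j_m-j_n$.
\end{itemize}
\end{Definition}
Then $F_a=E_a^\ast$ on $X$, and $X$ is the unitary representation $X_{j_1}\otimes\cdots\otimes X_{j_m}$. The intertwiners correspond to the highest weight vectors of weight $j_n$ in $X$. This correspondence is unitary up to a constant factor and respects all invariant operators on $X$. So from now on
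\[
 \K=\{\psi\in X\mid\text{$\psi$ is homogeneous of degree $\delta$ and translation invariant}\},
\]
where translation invariance means $\sum_aE_a\psi=0$. The operators $q_{abn}$ are recovered from \eqref{eq:closure}.

For two variables, $(z-w)^l$ with $0\leq l\leq2\min(j,j')$ is the highest weight vector of the summand $X_{j+j'-l}$ of $X_j\otimes X_{j'}$. We call $l$ the depth of this coupling. If the first $m$ spins are coupled one after another, in any order, we get an orthonormal basis of $\K$. It is labelled by $m-1$ depths with sum $\delta$.

Finally, we will use determinants of matrices whose entries are operators, with entries in different columns commuting. Such a determinant is multilinear and alternating in the rows. If every entry of one row annihilates some vector, then so does the determinant, because in each summand that entry can be moved to the right. For distinct $a,b,c\leq m$ we have
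\[
 q_{abc}=\frac{\ii}{2}\,D_{abc}
 \qquad\text{with}\qquad
 D_{abc}:=\det\begin{pmatrix}E_a&E_b&E_c\\F_a&F_b&F_c\\H_a&H_b&H_c\end{pmatrix}.
\]
Note that $D_{abc}$ is defined on all polynomials, admissible or not. It preserves the total degree and commutes with $\sum_aE_a$.

\section{Five-Valent Vertices}
\label{sect:AL}
This section deals with the Ashtekar-Lewandowski operator.

\begin{Definition}
A vertex is called \textbf{polyhedral} iff any three of its tangent vectors are linearly independent and $\sum_ax_a\tau_a=0$ for some positive numbers $x_a$.
\end{Definition}
In other words, the $\tau_a$ are the outward face normals of a bounded convex polyhedron, and they are in general position. This is an open condition.

\subsection{The Vertex Operator}
We first eliminate the last edge, as in \cite{BT}. The signs are handled by the duality of vector configurations; see \cite{BR3} for their description by oriented matroids.

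\begin{Lemma}
\label{lem:D}
The edges of a five-valent polyhedral vertex can be numbered such that, for all spins, $W^\AL=|D|$ on $\K$. Here,
\[
 D:=\det\begin{pmatrix}E_1&E_2&E_3&E_4\\F_1&F_2&F_3&F_4\\H_1&H_2&H_3&H_4\\
 \sigma_1&\sigma_2&\sigma_3&\sigma_4\end{pmatrix}
 =-2D_{123}-D_{124}+2D_{134}
\]
with $(\sigma_1,\sigma_2,\sigma_3,\sigma_4):=(0,2,1,-2)$.
\end{Lemma}
\begin{proof}
The linear relations among the $\tau_a$ form a plane in $\R^5$. Choose a basis $(x_a)$, $(y_a)$ of it with all $x_a>0$, and set $s_{ef}:=\sgn(x_ey_f-x_fy_e)$. Complementary Pl\"ucker coordinates of a subspace and of its annihilator are proportional. Hence there is a sign $\eta$ with
\[
 \epsilon_{abc}=\eta\,\sgn(a,b,c,e,f)\,s_{ef}
\]
for all permutations $(a,b,c,e,f)$ of $(1,\ldots,5)$. In particular, the slopes $y_a/x_a$ are distinct. So the five numbers $\sigma_e:=\frac12\sum_fs_{ef}$ are $2,1,0,-1,-2$ in some order. We number the edges such that $(\sigma_1,\ldots,\sigma_5)=(0,2,1,-2,-1)$.

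Now eliminate all $q_{ab5}$ from $\sum_{a<b<c}\epsilon_{abc}q_{abc}$ by \eqref{eq:closure}. For $\{a,b,c,e\}=\{1,2,3,4\}$, the new coefficient of $q_{abc}$ is
\[
 \epsilon_{abc}-\epsilon_{ab5}-\epsilon_{bc5}-\epsilon_{ca5}
 =\eta\,\sgn(a,b,c,e)\,(s_{e5}+s_{ec}+s_{ea}+s_{eb})
 =2\eta\,\sgn(a,b,c,e)\,\sigma_e.
\]
Expanding $D$ along its last row, we see that the sum equals $\ii\eta D$.
\end{proof}

For the rest of this section we fix this numbering, an integer $\delta\geq2$ and the spins
\begin{equation}
\label{eq:spinsAL}
 (j_1,\ldots,j_5):=\Bigl(\frac12,\frac\delta2,\frac{\delta-1}2,\frac\delta2,\frac\delta2\Bigr).
\end{equation}
The depth is indeed $\delta$. Translation invariant polynomials are polynomials in $\zeta_a:=z_a-z_4$, $a=1,2,3$. A basis of $\K$ is given by
\[
 b_{2k}:=\zeta_2^{\delta-k}\zeta_3^k
 \qquad\text{and}\qquad
 b_{2k+1}:=\zeta_1\zeta_2^{\delta-1-k}\zeta_3^k
 \qquad(0\leq k\leq\delta-1).
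\]
The next monomial in this list would be $\zeta_3^\delta$. It is not admissible.

\begin{Lemma}
\label{lem:inj}
\begin{enumerate}
\item $D$ is invertible on $\K$.
\item $D\zeta_3^\delta$ lies in $\K$, and $\norm{D\zeta_3^\delta}\leq\frac12(\delta+2)^{5/2}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
A translation invariant polynomial is determined by its restriction to $z_4=0$. Under this restriction, $F_4$ becomes $0$ and $H_4$ becomes $j_4$. Moreover, $E_4$ becomes $-(E_1+E_2+E_3)$, provided it acts first. Thus
\[
 D_{ab4}=j_4(F_bE_a-F_aE_b)-(F_aH_b-F_bH_a)(E_1+E_2+E_3),
\]
where the operators now refer to the variables $\zeta_a$. Inserting this into $D$ yields
\begin{align}
\label{eq:stencil}
 D={}&F_1\bigl[(H_2-2H_3)E_1+(j_4+H_2)E_2-(2j_4+H_2+2H_3)E_3\bigr]\notag\\
 &+F_2\bigl[-(j_4+H_1+2H_3)E_1-H_1E_2+H_1E_3\bigr]\\
 &+2F_3\bigl[(j_4+H_1+H_2)E_1+H_1E_3\bigr].\notag
\end{align}
\begin{enumerate}
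\item No term in \eqref{eq:stencil} contains both $F_3$ and $E_2$. Hence $D$ raises the index of a basis vector by at most one. Up to basis vectors of lower index, we have
\[
 Db_{2k}=(\delta-k)(k+1)\,b_{2k+1}+\ldots,\qquad
 Db_{2k+1}=(2k+3)(\delta-1-k)\,b_{2k+2}+\ldots\;.
\]
The displayed coefficients are nonzero, except for the one in $Db_{2\delta-1}$. So every nonzero vector in the kernel has a nonzero component along $b_{2\delta-1}$. Consequently, the kernel has dimension at most one.

On the other hand, $D$ preserves the real polynomials in $\K$. It is skew-symmetric there, as $\ii D$ is self-adjoint. Thus its rank is even. Since $\dim\K=2\delta$ is even as well, the kernel is trivial.
\item By \eqref{eq:stencil},
\[
 D\zeta_3^\delta=\frac\delta2\,\zeta_3^{\delta-1}\bigl(\delta\zeta_2-(\delta+2)\zeta_1\bigr)
 =\frac\delta2\,(z_3-z_4)^{\delta-1}\bigl(\delta z_2-(\delta+2)z_1+2z_4\bigr).
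\]
This is admissible. Both $(z_3-z_4)^{\delta-1}$ and $z_4(z_3-z_4)^{\delta-1}$ have squared norm $\sum_{l=1}^{\delta}l/\delta=(\delta+1)/2$. With $\norm{z_1}^2=1$ and $\norm{z_2}^2=1/\delta$ we get
\[
 \norm{D\zeta_3^\delta}^2=\frac{\delta^2(\delta+1)}8\bigl(\delta+(\delta+2)^2+4\bigr)\leq\frac{(\delta+2)^5}4.\qedhere
\]
\end{enumerate}
\end{proof}

\subsection{An Almost Admissible Zero Mode}
We write $[t^\delta]$ for the coefficient of $t^\delta$ in a power series, and define the polynomial
\[
 \varphi:=[t^\delta]\;\prod_{a=1}^4(1-tz_a)^{2j_a}\,\Bigl(\sum_{a=1}^4\frac{\sigma_a}{1-tz_a}\Bigr)^{2\delta+1}.
\]

\begin{Lemma}
\label{lem:phi}
\begin{enumerate}
\item $D\varphi=0$.
\item $\varphi-A\,\zeta_3^\delta$ lies in $\K$, where $A:=\binom{2\delta+1}\delta$.
\item The coefficient $B$ of $z_2^\delta$ in $\varphi$ satisfies $B\geq2^{\delta-1}A$.
\end{enumerate}
\end{Lemma}
\begin{proof}
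\begin{enumerate}
\item Let $\mu$ be a second formal parameter, and set
\[
 Y_a:=E_a+2tH_a-t^2F_a=(1-tz_a)^2\partial_a+2j_at(1-tz_a).
\]
Differentiation shows that
\[
 \Phi:=\prod_a(1-tz_a)^{2j_a}\,\exp(\mu Z)
 \qquad\text{with}\qquad Z:=\sum_a\frac{\sigma_az_a}{1-tz_a}
\]
satisfies $Y_a\Phi=\mu\sigma_a\Phi$ for all $a$. The determinant $D$ does not change if its first row is replaced by $(Y_a-\mu\sigma_a)_a$. Hence $D\Phi=0$. Comparing powers of $\mu$, we find that $D$ annihilates $\prod_a(1-tz_a)^{2j_a}Z^l$ for every $l\in\N$. The assertion follows, because $\sum_a\sigma_a/(1-tz_a)=1+tZ$.
\item Clearly, $\varphi$ is homogeneous of degree $\delta$. Its degree in $z_1$ is at most one, since $\sigma_1=0$. By $\sum_{a\leq4}2j_a=3\delta$, the substitution $t=1/x$ gives
\[
 \varphi=\frac1{2\pi\ii}\oint\prod_a(x-z_a)^{2j_a}\Bigl(\sum_a\frac{\sigma_a}{x-z_a}\Bigr)^{2\delta+1}dx,
\]
where the contour is a large circle. So $\varphi$ is translation invariant, and it lies in $\K\oplus\C\zeta_3^\delta$. To find the coefficient of $z_3^\delta$, set $z_3=1$ and all other variables to zero. The result is $[t^\delta]\,(1-t)^{-\delta-2}=A$.
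\item In the same way, $B=[t^\delta]\,(1+t)^{2\delta+1}(1-t)^{-\delta-1}$. We write this as a residue and substitute $t=s/(1-s)$. This gives
\[
 B=[s^\delta]\,(1-s)^{-1}(1-2s)^{-\delta-1}=\sum_{l=0}^\delta2^l\binom{\delta+l}l\geq2^\delta\binom{2\delta}\delta\geq2^{\delta-1}A.\qedhere
\]
\end{enumerate}
\end{proof}

\begin{Proposition}
\label{prop:AL}
At a five-valent polyhedral vertex with the spins \eqref{eq:spinsAL}, the smallest eigenvalue $\lambda$ of $W^\AL$ satisfies
\[
 0<\lambda\leq(\delta+2)^{5/2}\,2^{-\delta}.
\]
\end{Proposition}
\begin{proof}
We have $\lambda>0$ by Lemmas \ref{lem:D} and \ref{lem:inj}. Let $\psi:=\varphi-A\zeta_3^\delta\in\K$. The monomial $z_2^\delta$ is a unit vector and has coefficient $B$ in $\psi$, so $\norm\psi\geq B$. Moreover, $D\psi=-A\,D\zeta_3^\delta$. Hence
\[
 \lambda\leq\frac{\norm{D\psi}}{\norm\psi}\leq\frac AB\,\norm{D\zeta_3^\delta}\leq(\delta+2)^{5/2}\,2^{-\delta}.\qedhere
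\]
\end{proof}

\begin{Remark}
Every polyhedral vertex of valence $n\geq5$ contains a five-valent one. Indeed, by Carath\'eodory's theorem and general position, four of its tangent vectors have a positive relation, and any fifth one may be added. So all these vertices are gapless, if spin zero is allowed on the remaining edges.
\end{Remark}

\section{Almost Planar States}
\label{sect:RS}
We turn to the Rovelli-Smolin operator. Here a small eigenvalue requires all $q_{abc}$ to be small at once. Classically, this means that the vectors $J_a$ are coplanar. For integer spins there is an exact quantum analogue, since each $X_{j_a}$ contains a vector annihilated by $J_a^x$. For a half-integer spin there is no such vector, and we will exploit this.

Throughout the section, let $n\geq5$ and $d\geq1$ be integers. We choose the spins
\begin{equation}
\label{eq:spinsRS}
 j_1:=d-\tfrac12,\qquad j_2=\ldots=j_m:=2d,\qquad j_n:=(2n-5)d-\tfrac12.
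\end{equation}
The depth is $\delta=2d$.

\subsection{Triviality of the Kernel}
\begin{Lemma}
\label{lem:RSinj}
$W^\RS$ is invertible on $\K$.
\end{Lemma}
\begin{proof}
Couple the spins in the order $1,2,\ldots,m$. Let $l_k$ be the depth at which the $k$-th spin is added, and $s_k$ the resulting total spin, with $s_1:=j_1$. The first coupling requires $l_2\leq2d-1$. For $k\geq3$ we have $2s_{k-1}\geq2d-(l_2+\ldots+l_{k-1})$ and $2j_k\geq2d$, so no further restriction arises. Thus the basis of $\K$ is labelled by all tuples $l=(l_2,\ldots,l_m)$ of nonnegative integers with sum $2d$ and with $l_2\leq2d-1$.

For $2\leq k\leq m-1$, consider
\[
 q^{(k)}:=\sum_{a<k}q_{a,k,k+1}=(J_1+\ldots+J_{k-1})\cdot(J_k\times J_{k+1}).
\]
This operator preserves all intermediate spins but $s_k$. So it changes only $l_k$ and $l_{k+1}$, and it keeps their sum. On each resulting block, it is the matrix of Proposition \ref{prop:jacobi} for the spins $(s_{k-1},j_k,j_{k+1},s_{k+1})$.

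Suppose that $W^\RS\psi=0$ with $\psi\neq0$. Then all $q_{abc}$, hence all $q^{(k)}$, annihilate $\psi$. Among the labels of the nonzero components of $\psi$, let $l$ be the one for which $(l_m,l_{m-1},\ldots,l_3)$ is lexicographically smallest.
\begin{itemize}
\item For $k\geq3$, the block of $q^{(k)}$ through $l$ ends in the label with $l_{k+1}=0$. The corresponding component of $\psi$ is nonzero by Lemma \ref{lem:ends}. By minimality, $l$ itself has $l_{k+1}=0$.
\item Consequently, $l_2+l_3=2d$. The block of $q^{(2)}$ through $l$ is then labelled by $l_2=0,\ldots,2d-1$. Its dimension is even, so its kernel is trivial by Lemma \ref{lem:ends}.
\end{itemize}
This is a contradiction.
\end{proof}

\subsection{The Trial State}
We will often use the numbers $\omega_i:=4^{-i}\binom{2i}i$, which are the Taylor coefficients of $(1-t)^{-1/2}$. They satisfy
\begin{equation}
\label{eq:omega}
 \sum_{i=0}^k\omega_i\,\omega_{k-i}=1\quad(k\geq0)
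 \qquad\text{and}\qquad
 \frac14\leq k\,\omega_k^2\leq1\quad(k\geq1).
\end{equation}
The latter holds because $k\omega_k^2$ increases from $1/4$ to $1/\pi$.

The power series $u_j(z):=(1-z^2)^j$ is annihilated by $E+F=(1-z^2)\partial+2jz$. For integer $j$, it spans the kernel of $E+F$ in $X_j$.

\begin{Definition}
\begin{itemize}
\item $u\in X_{j_1}$ is the Taylor polynomial of $u_{j_1}$ of degree $2d-2$.
\item The \textbf{almost planar state} is $\psi:=\Pi\,U$ with $U:=u(z_1)\prod_{a=2}^mu_{2d}(z_a)$. Here, $\Pi$ is the orthogonal projection from $X$ onto $\K$.
\item For $I\subseteq\{2,\ldots,m\}$, we let $P_I$ be the orthogonal projection onto the subspace where the spins in $I$ are coupled to their maximal total spin.
\end{itemize}
\end{Definition}
Note that $\Pi$ commutes with all invariant operators on $X$ and annihilates all monomials of degree different from $2d$. The projection $P_I$ commutes with $\Pi$, and with $q_{abc}$ if $a,b,c\notin I$.

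\begin{Lemma}
\label{lem:error}
Let $T\subseteq\{1,\ldots,n\}$ be a set of three edges, and $q_T$ the corresponding operator, defined up to sign.
\begin{enumerate}
\item If $T\subseteq\{2,\ldots,m\}$, then $q_T\psi=0$.
\item Otherwise, choose distinct $b,c\in\{2,\ldots,m\}$ with $T\subseteq\{1,b,c,n\}$, and let $I:=\{2,\ldots,m\}\setminus\{b,c\}$. Then
\[
 q_T\psi=P_I\,q_T\psi\qquad\text{and}\qquad\norm{q_T\psi}\leq6n\,d^2.
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
We may replace the first row of each determinant $D_{abc}$ by the row with entries $E+F$. Since $(E_a+F_a)U=0$ for $a\geq2$, this proves the first assertion.

In $(E+F)u$ all terms cancel but the one of highest degree. Hence
\[
 (E+F)u=\beta z^{2d-1}\qquad\text{with}\qquad
 |\beta|=\binom{d-1/2}{d-1}=2d\,\omega_d\leq2\sqrt d.
\]
For distinct $b,c\in\{2,\ldots,m\}$, it follows that
\[
 D_{1bc}U=\beta z_1^{2d-1}\,(F_bH_c-F_cH_b)\prod_{a=2}^mu_{2d}(z_a).
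\]
The part of degree $2d$ of this polynomial is $8d^2\beta\,z_1^{2d-1}(z_b-z_c)$. Therefore,
\begin{equation}
\label{eq:error}
 q_{1bc}\psi=4\ii\,d^2\beta\;\Pi\bigl(z_1^{2d-1}(z_b-z_c)\bigr).
\end{equation}
As $\norm{z_1^{2d-1}(z_b-z_c)}^2=1/(2d)$, we have $\norm{q_{1bc}\psi}\leq6d^2$. By \eqref{eq:closure} and the first assertion,
\[
 q_{bcn}\psi=-q_{1bc}\psi\qquad\text{and}\qquad q_{1bn}\psi=-q_{1bc}\psi-\sum_{a\in I}q_{1ba}\psi,
\]
and analogously for $q_{1cn}$. This gives the bound on the norm in all cases.

Moreover, by \eqref{eq:error}, $q_T\psi$ is always the image under $\Pi$ of a linear combination of $z_1^{2d-1}z_b$, $z_1^{2d-1}z_c$ and $z_1^{2d-1}\sum_{a\in I}z_a$. These three polynomials are fixed by $P_I$. For the last one, observe that $\sum_{a\in I}z_a$ is a multiple of $\sum_{a\in I}F_a1$, since the spins in $I$ are equal.
\end{proof}

The next lemma says that the error is confined to a small part of the state.

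\begin{Lemma}
\label{lem:weights}
With $I$ as in Lemma \ref{lem:error}, we have
\[
 \norm\psi^2\geq\binom{d+(n-4)/2}{d}-1
 \qquad\text{and}\qquad
 \norm{P_I\psi}^2\leq128\sqrt d.
\]
\end{Lemma}
\begin{proof}
\begin{enumerate}
\item Components of $\psi$

This time we couple the spins in $I$ first, then $j_b$ and $j_c$, and $j_1$ at the end. These are $n-2$ couplings. Their depths sum up to $2d$. So all intermediate spins are integers not less than $2d$, and the only restriction is that the last depth is at most $2d-1$.

Let $j$ and $j'$ be integers. Identify the summand of depth $l$ in $X_j\otimes X_{j'}$ with $X_{j+j'-l}$, such that the normalized vector $(z-w)^l$ corresponds to $1$. The component of $u_j\otimes u_{j'}$ in this summand is annihilated by $E+F$. Hence it equals $\alpha\,u_{j+j'-l}$ for some number $\alpha$. Comparing constant terms, we see that $\alpha$ is the scalar product of $u_j\otimes u_{j'}$ with the normalized vector $(z-w)^l$. So $\alpha=0$ for odd $l$. For $l=2i$, we have $|\alpha|^2=N(j,j',i)$, the number computed in Lemma \ref{lem:N}. In the last coupling, only the scalar product with the highest weight vector is needed. It is again given by Lemma \ref{lem:N}, as $u$ agrees with $u_{j_1}$ up to order $2d-2$.

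Thus a component of $\psi$ vanishes unless all depths are even. For the depths $2i_1,\ldots,2i_{n-2}$, its squared modulus is the product of the $n-2$ corresponding numbers $N$. Here, $i_1+\ldots+i_{n-2}=d$ and $i_{n-2}<d$.

\item Lower bound

By Lemma \ref{lem:N}, each factor $N(\cdot,\cdot,i)$ is at least $\omega_i$. The restriction $i_{n-2}<d$ excludes only one tuple. Hence
\[
 \norm\psi^2\geq[t^d]\,(1-t)^{-(n-2)/2}-\omega_d\geq\binom{d+(n-4)/2}d-1.
\]

\item Upper bound

The projection $P_I$ keeps the components for which all depths but the last three are zero. A coupling of depth zero contributes the factor $1$. Let $r_i$ be as in Lemma \ref{lem:N}. For $x\geq2d$ and $i\leq d$ we have $r_i(x)\leq(1+\frac1{2d})^d\leq2$. For $i<d$, we get from $\omega_k/\omega_{k-1}=(2k-1)/2k$ and \eqref{eq:omega} that
\[
 r_i(j_1)=\frac{d\,\omega_d}{(d-i)\,\omega_{d-i}}\leq4\sqrt d\;\omega_{d-i}.
\]
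The upper bound in Lemma \ref{lem:N} and \eqref{eq:omega} now give
\[
 \norm{P_I\psi}^2\leq\sum_{\substack{i+i'+i''=d\\ i<d}}2\omega_ir_i(j_1)\cdot4\omega_{i'}\cdot4\omega_{i''}
 =32\sum_{i<d}\omega_i\,r_i(j_1)\leq128\sqrt d.\qedhere
\]
\end{enumerate}
\end{proof}

\begin{Proposition}
\label{prop:RS}
For every $n\geq5$ there is a constant $C_n$, such that for all $d$ the smallest eigenvalue $\lambda$ of $W^\RS$ for the spins \eqref{eq:spinsRS} satisfies
\[
 0<\lambda\leq C_n\,d^{(17-2n)/4}.
\]
In particular, $\lambda$ tends to zero as $d\to\infty$ if $n\geq9$.
\end{Proposition}
\begin{proof}
We have $\lambda>0$ by Lemma \ref{lem:RSinj}. Let $T$ and $I$ be as in the second part of Lemma \ref{lem:error}. Since $P_I$ commutes with $q_T$ and fixes $q_T\psi$, it also fixes $|q_T|\psi=\sgn(q_T)\,q_T\psi$. Therefore,
\[
 \langle\psi,|q_T|\psi\rangle=\langle P_I\psi,|q_T|\psi\rangle\leq\norm{P_I\psi}\,\norm{q_T\psi}\leq72n\,d^{9/4}.
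\]
All other triples contribute zero. Hence $\langle\psi,W^\RS\psi\rangle\leq72n\binom n3d^{9/4}$. By Lemma \ref{lem:weights}, $\norm\psi^2$ is at least $d^{(n-4)/2}$ times a positive constant that depends on $n$ only. The assertion follows from $\lambda\leq\langle\psi,W^\RS\psi\rangle/\norm\psi^2$.
\end{proof}

\begin{Remark}
Sometimes the Rovelli-Smolin volume of a vertex is defined as $\sum_T|q_T|^{1/2}$. This operator has the same kernel as $W^\RS$. By $q_T(1-P_I)\psi=0$ and H\"older's inequality,
\[
 \langle\psi,|q_T|^{1/2}\psi\rangle\leq\norm{P_I\psi}^{3/2}\,\norm{q_T\psi}^{1/2}=O(d^{11/8}).
\]
So this variant is gapless already for $n\geq7$.
\end{Remark}

\section{Spectrum of the Volume}
\label{sect:main}
We briefly recall what is needed about diffeomorphism invariant states \cite{ALMMT,BS,LT}. The averaging map $\eta$ assigns to a spin network state $\Psi$ a vector $\eta(\Psi)$ in the Hilbert space of invariant states. This vector is nonzero if $\Psi\neq0$ is fixed by every diffeomorphism that maps its graph onto itself. On the closed span of the averaged spin networks, the total volume is the nonnegative self-adjoint operator given by $V_M\,\eta(\Psi)=\eta(V_M\Psi)$.

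\begin{Theorem}[Absence of a Volume Gap]
\label{thm:main}
For both the Ashtekar-Lewandowski and the Rovelli-Smolin operator we have:
\begin{enumerate}
\item For every nonempty open $R\subseteq M$, the eigenvalues of $V_R$ are dense in $[0,\infty)$. In particular, the spectrum of $V_R$ is $[0,\infty)$, and there is no smallest positive eigenvalue.
\item The same holds for $V_M$ on the diffeomorphism invariant states.
\item Both statements remain true if only graphs of valence five (Ashtekar-Lewandowski) or nine (Rovelli-Smolin) are admitted.
\item If only graphs of valence at most four are admitted, then $V_R$ has finitely many distinct eigenvalues in every bounded interval.
\end{enumerate}
\end{Theorem}
\begin{proof}
Let $n=5$ for the Ashtekar-Lewandowski operator and $n=9$ for the Rovelli-Smolin operator. Let $\varepsilon>0$. By Propositions \ref{prop:AL} and \ref{prop:RS}, there are nonzero spins $j_1,\ldots,j_n$ for which the vertex operator at a polyhedral vertex has an eigenvalue $\lambda$ with $0<2\sqrt\lambda<\varepsilon$.
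\begin{enumerate}
\item Consider a graph with two polyhedral vertices that are joined by $n$ edges. For $n=5$, we connect the edges such that their numbers from Lemma \ref{lem:D} agree at both ends. Label the edges by $j_1,\ldots,j_n$ and both vertices by eigenvectors for $\lambda$. For $k\geq1$, place $k$ disjoint graphs of this kind in $R$. The resulting spin network state $\Psi$ satisfies
\[
 V_R\Psi=2k\sqrt\lambda\;\Psi.
\]
Thus every nonnegative number is within $\varepsilon$ of an eigenvalue. Since $V_R\geq0$ and the spectrum is closed, the spectrum is $[0,\infty)$.
\item The vertices stay polyhedral under small changes of the tangent lines, and this does not affect $\lambda$. Five ordered lines through a point in general position have two moduli with respect to linear maps. The symmetric group acts faithfully on these moduli. (Five such points of the projective plane lie on a unique conic, so this is the well-known statement for five points on a projective line.) Hence, for a generic choice of all tangent lines, no linear map takes an ordered quintuple of tangent lines at some vertex to a different one at the same or another vertex.

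For such a choice, a diffeomorphism that maps the graph onto itself fixes every vertex and every oriented edge. So it fixes $\Psi$. Consequently, $\eta(\Psi)$ is nonzero, and it is an eigenvector of $V_M$ with eigenvalue $2k\sqrt\lambda$.
\item Only graphs of valence $n$ have been used.
\item Vertices of valence at most three contribute zero by \eqref{eq:closure}. At valence four, \eqref{eq:closure} shows that all $q_{abc}$ agree up to sign. So both vertex operators are integer multiples of $|q_{123}|$, with a factor between $0$ and $4$. By Proposition \ref{prop:four}, their positive eigenvalues form a set with finitely many elements in every bounded interval. In particular, this set is bounded away from zero. The finite sums of their square roots then also form a set with finitely many elements in every bounded interval.\qedhere
\end{enumerate}
\end{proof}

We stress that $V_R$ still has an orthonormal basis of eigenvectors. It is only in this sense that the volume is discrete. One consequence of the theorem is that the inverse of $V_R$ on the orthogonal complement of its kernel is unbounded.

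Some cases are not decided here. For the Ashtekar-Lewandowski operator, five is the smallest valence without a gap, but we have not determined all gapless types of vertices. In particular, our results do not cover the cubic six-valent vertex, where the numerical data indicate a gap \cite{BR1}. For the Rovelli-Smolin operator, the valences five to eight remain open. Finally, nothing is claimed about the polyhedral volume studied in \cite{H}, which is a different operator.

\section{Example of a Vertex with Dense Spectrum}
In Theorem \ref{thm:main}, the eigenvalues became dense by adding up many small vertices. For the Ashtekar-Lewandowski operator, a single vertex is sufficient. Moreover, integer spins will do.

Consider a six-valent vertex whose edges form two narrow bundles, with the tangent vectors
\[
 \tau_a:=(1,-\varepsilon a^2,-\varepsilon a)\qquad\text{and}\qquad
 \tau_{a+3}:=(-\varepsilon a^2,1,\varepsilon a)\qquad(a=1,2,3).
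\]

\begin{Proposition}
Let $\varepsilon>0$ be sufficiently small. Then any three of these vectors are linearly independent, and
\[
 W^\AL=2\,|q_{123}+q_{456}|.
\]
As the spins range over the positive integers, the eigenvalues of this operator are dense in $[0,\infty)$.
\end{Proposition}
\begin{proof}
\begin{itemize}
\item We have $\det(\tau_1,\tau_2,\tau_3)=-2\varepsilon^2$, and $\det(\tau_a,\tau_b,\tau_c)=(b-a)\varepsilon+O(\varepsilon^2)$ for $a<b\leq3<c$. Hence, by \eqref{eq:closure}, the triples with at least two edges in the first bundle contribute
\[
 -q_{123}+\sum_{a<b\leq3<c}q_{abc}=-q_{123}-(q_{123}+q_{132}+q_{231})=-2q_{123}
\]
to $\sum\epsilon_{abc}q_{abc}$. The rotation $(x,y,z)\mapsto(y,x,-z)$ exchanges the bundles. So the remaining triples contribute $-2q_{456}$.
\item Couple three positive spins $j,j',j''$ to the total spin $j+j'+j''-1$. The multiplicity space has dimension two. By Proposition \ref{prop:jacobi} with $k=j+j'$, the triple product has the eigenvalues $\pm\sqrt{jj'j''(j+j'+j'')}$ there.

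Now label the bundles by $(k,l,l)$ and $(k,l+1,l-1)$, with integers $k\geq1$ and $l\geq2$. Couple both to the total spin $k+2l-1$. The tensor product of the two multiplicity spaces is a subspace of $\K$, and $q_{123}$ and $q_{456}$ act on its two factors. Thus $W^\AL$ has the eigenvalue
\[
 2\sqrt{k(k+2l)}\,\bigl(l-\sqrt{l^2-1}\bigr)=\frac{2\sqrt{k(k+2l)}}{l+\sqrt{l^2-1}}.
\]
For $l\to\infty$ and $k/l\to x$, it tends to $\sqrt{x(x+2)}$. Here, $x\geq0$ is arbitrary.\qedhere
\end{itemize}
\end{proof}

\appendix
\section{Coupling of Two Spins}
We write $\fall xi:=x(x-1)\cdots(x-i+1)$. For $x>i-\frac12$ let
\[
 r_i(x):=\frac{\fall xi}{\fall{(x-\frac12)}i}=\prod_{l=0}^{i-1}\Bigl(1+\frac1{2(x-l)-1}\Bigr).
\]
This function is nonincreasing and at least one. For integer spins, the following lemma is equivalent to Adams' formula for the product of two Legendre polynomials \cite{Adams}. We need it for half-integers as well.

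\begin{Lemma}
\label{lem:N}
Let $i\in\N$, and let $j,j'\geq i$ be spins. Assume that $f\in X_j$ and $g\in X_{j'}$ agree with $(1-z^2)^j$ and $(1-w^2)^{j'}$ up to order $2i$. Then
\[
 N(j,j',i):=\frac{|\langle(z-w)^{2i},f(z)g(w)\rangle|^2}{\norm{(z-w)^{2i}}^2}
 =\omega_i\,\frac{r_i(j)\,r_i(j')}{r_i(j+j'-i+\frac12)}.
\]
In particular, $\omega_i\leq N(j,j',i)\leq\omega_i\,r_i(j)\,r_i(j')$.
\end{Lemma}
\begin{proof}
By the Chu-Vandermonde identity,
\[
 S_i(x,y):=\sum_{k=0}^i\frac1{k!\,(i-k)!\;\fall xk\;\fall y{i-k}}=\frac{\fall{(x+y-i+1)}i}{i!\;\fall xi\;\fall yi}.
\]
We also use the duplication formula $\fall{(2x)}{2k}=4^k\,\fall xk\,\fall{(x-\frac12)}k$. It gives
\[
 |\langle(z-w)^{2i},fg\rangle|
 =\sum_{k=0}^i\binom{2i}{2k}\frac{\binom jk\binom{j'}{i-k}}{\binom{2j}{2k}\binom{2j'}{2i-2k}}
 =\frac{(2i)!}{4^i}\,S_i\bigl(j-\tfrac12,j'-\tfrac12\bigr).
\]
Similarly, $\norm{(z-w)^{2i}}^2=(2i)!^2\,S_{2i}(2j,2j')$. With $s:=j+j'-i$, we obtain
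\[
 N(j,j',i)=\frac1{16^i}\binom{2i}i\,
 \frac{\fall{(2j)}{2i}}{\bigl(\fall{(j-\frac12)}i\bigr)^2}\,
 \frac{\fall{(2j')}{2i}}{\bigl(\fall{(j'-\frac12)}i\bigr)^2}\,
 \frac{\bigl(\fall si\bigr)^2}{\fall{(2s+1)}{2i}}.
\]
By the duplication formula again, the three fractions equal $4^ir_i(j)$, $4^ir_i(j')$ and $4^{-i}/r_i(s+\frac12)$. The bounds follow from $s+\frac12>j'$.
\end{proof}

\section{Four-Valent Vertices}
A gap at valence four has been established in \cite{BR1,BR2} under some assumptions on the spins. We give a short proof that needs no such assumption.

\begin{Proposition}
\label{prop:four}
For $n=4$, every nonzero eigenvalue $\lambda$ of $q_{123}$ on $\K$ satisfies
\[
 |\lambda|\geq\frac1{3\pi^2}\,\max_aj_a.
\]
\end{Proposition}
\begin{proof}
Renumbering the edges changes $q_{123}$ at most by a sign. So let $j_1$ be the largest spin and $j_2$ the smallest. Set
\[
 \alpha:=\max(|j_1-j_2|,|j_3-j_4|)\qquad\text{and}\qquad\gamma:=\min(j_1+j_2,j_3+j_4)+1.
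\]
Since $\K\neq0$, we have $j_1\leq j_2+j_3+j_4\leq\frac32(j_3+j_4)$. Hence $\gamma\geq\frac23j_1$. The label $k$ in Proposition \ref{prop:jacobi} runs from $\alpha$ to $\gamma-1$. So $\K$ has dimension $p:=\gamma-\alpha$, and we may assume $p\geq2$. Write $h_l:=a_{\alpha+l}$ for $1\leq l\leq p-1$.
\begin{itemize}
\item The formula for $a_k$ gives $h_l\geq\frac18\gamma\,l(p-l)\geq\frac18\gamma(p-1)$. Thus $\sum_l1/h_l\leq8/\gamma$.
\item The numerator of $a_k^2$ is a product of eight factors that are linear in $k$, with slope $\pm1$. Each of them is at least one on the whole range. If such a factor has the value $y$ at the index $2l$, it contributes $(1-y^{-2})^{-1/4}$ to the ratio $h_{2l}/\sqrt{h_{2l-1}h_{2l+1}}$. These values $y$ are at least $2$ and have spacing $2$. The denominator of $a_k^2$ contributes a factor less than one. By Wallis' product $\prod_{l\geq1}(1-(2l)^{-2})^{-1}=\pi/2$, we get
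\[
 \prod_{l=i}^{i'-1}\frac{h_{2l}}{\sqrt{h_{2l-1}h_{2l+1}}}\leq\Bigl(\frac\pi2\Bigr)^2
 \qquad\text{for $1\leq i\leq i'\leq p/2$.}
\]
\item The operator $q_{123}$ exchanges the basis vectors in even and in odd positions. So $|\lambda|$ is a singular value of the bidiagonal matrix with diagonal $h_1,h_3,\ldots$ and subdiagonal $h_2,h_4,\ldots$, which has $\lfloor p/2\rfloor$ columns. If $p$ is odd, we delete its last row. This does not increase the smallest singular value. Let $G$ be the resulting square matrix. The nonzero entries of its inverse satisfy
\[
 |(G^{-1})_{i'i}|=\frac{h_{2i}\,h_{2i+2}\cdots h_{2i'-2}}{h_{2i-1}\,h_{2i+1}\cdots h_{2i'-1}}
 \leq\frac{(\pi/2)^2}{\sqrt{h_{2i-1}h_{2i'-1}}}\qquad(i\leq i').
\]
\end{itemize}
Hence the Hilbert-Schmidt norm of $G^{-1}$ is at most $(\pi/2)^2\cdot8/\gamma$. We conclude that $|\lambda|\geq\gamma/(2\pi^2)\geq j_1/(3\pi^2)$.
\end{proof}

\end{document}
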